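# A staircase of bound states in optical turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of soliton turbulence in the Schrödinger–Helmholtz equation end in one pulsating wave whose direct scattering transform has two or three eigenvalues. Colléaux, Skipp, Nazarenko and Laurie interpreted this wave as a multi-soliton bound state that replaces the single soliton as the statistical attractor. They left open whether there is a whole family of such states, and what controls the transitions. We prove that the family exists and that each member is a single ground state of the nonlocal equation. For mass $N$ and nonlocality $\beta$, the ground state has exactly $n$ eigenvalues if and only if $\nu_n<N\sqrt\beta\le\nu_{n+1}$. The thresholds $\nu_n$ are universal, grow like $n^3$, and lie between explicit cubics in $n$. The same count holds for all time near the ground state, and with overwhelming probability in statistical equilibrium. We also prove the existence of pulsation modes. Our closed-form bounds on amplitude and frequency enclose the values reported from simulation.

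## 1. Introduction

Light in a Kerr medium is described at leading order by the focusing nonlinear Schrödinger equation (NLSE), whose solitons collide elastically [2]. Once integrability is broken, strong solitary waves absorb weak ones. Zakharov *et al.* [3] proposed that this process leads to a statistical attractor made of one soliton and weak waves.

In a medium with a diffusive response, the NLSE is replaced by the Schrödinger–Helmholtz equation (SHE),

$$
iu_t+\tfrac12u_{xx}+Vu=0,\qquad (1-\beta\partial_x^2)V=|u|^2. \tag{1}
$$

It conserves the mass $N=\int|u|^2$, the momentum $P=\operatorname{Im}\int\bar uu_x$, and the energy

$$
H=H_2+H_4=\tfrac12\int|u_x|^2-\tfrac12\int V|u|^2 .
$$

Colléaux *et al.* [1] simulated (1) and examined the final structure with the Direct Scattering Transform (DST) of the NLSE. They found two eigenvalues, or three at high mass. The explicit $\operatorname{sech}^2$ soliton of (1) has the fixed mass $3/\sqrt\beta$, and they inferred that the attractor cannot be a single soliton.

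That explicit solution is only one member of a family of ground states of all masses. In this paper we count the DST eigenvalues along the whole family, and show that the single-soliton and bound-state descriptions refer to the same equilibrium.

### 1.1. Two notions of soliton—ground states and DST eigenvalues

A *ground state* is a positive minimiser of $H$ in $H^1(\mathbb R)$ at fixed mass. It gives a solution $e^{i\omega t}Q(x)$, where

$$
\tfrac12Q''+VQ=\omega Q. \tag{2}
$$

For each $N>0$ there is one up to translation (Sec. 2.2 and Appendix A). We call its even representative $Q_N$.

The *DST eigenvalues* of a field $u$ are the eigenvalues, with positive imaginary part, of

$$
\mathcal Z_u=\begin{pmatrix}i\partial_x&-iu\\-i\bar u&-i\partial_x\end{pmatrix}
\quad\text{on }L^2(\mathbb R;\mathbb C^2).
$$

Throughout, $\nu=N\sqrt\beta$ and $\mu=\sqrt{2/\pi}$. Our main result is the following.

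**Theorem 1.** *There are universal numbers $0=\nu_1<\nu_2<\cdots$ such that $Q_N$ has exactly $n$ DST eigenvalues if and only if $\nu_n<\nu\le\nu_{n+1}$. These eigenvalues are simple and purely imaginary. For $n\ge2$, with $\alpha_n=(n-\frac12)\pi$,*

$$
\frac{\alpha_n^2(\sqrt2\,\alpha_n-3)}{18}\le\nu_n\le\frac{\mu\,\alpha_n^2(\alpha_n-2\mu)}{8}. \tag{3}
$$

*The ratio $\nu_n/(n-\frac12)^3$ is nondecreasing, and its limit lies in $[2.43,3.10]$.*

In particular,

$$
4.52<\nu_2<6.91,\qquad 27.7<\nu_3<38.6,\qquad 84.2<\nu_4<113.4. \tag{4}
$$

To describe statistical equilibrium, consider a periodic box of length $L$ and retain the Fourier modes of index $|j|\le M$. The truncated flow preserves the uniform probability measure on the shell

$$
\Sigma=\{u:\ |N(u)-N|<\delta,\ |P(u)-Nv|<\delta,\ |H(u)-E|<\delta\}.
$$

Here $v\in\mathbb R$ and $E>H(Q_N)+Nv^2/2$ are arbitrary. A *window* of a periodic field is its restriction to one period, extended by zero to $\mathbb R$.

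**Theorem 2.** *Let $i\eta_1,\dots,i\eta_n$ be the eigenvalues of $Q_N$. Fix a detection threshold $0<\tau<\min_j\eta_j$ and a small $\varepsilon>0$.*

*(a) A solution on $\mathbb R$ that starts sufficiently close to $Q_N$ in $H^1$ has, at every time, exactly $n$ eigenvalues with $\operatorname{Im}\zeta>\tau$. One lies within $\varepsilon$ of each $i\eta_j$.*

*(b) Take $\delta$ sufficiently small and then $L$ sufficiently large. There is $c>0$ such that, for all large $M$, the following holds on $\Sigma$ with probability at least $1-e^{-cM}$. Some window of $u$ is within $\varepsilon$, in $L^2\cap L^\infty$, of $e^{i\theta+ivx}Q_N(x-s)$ for some $\theta,s$. This window has exactly $n$ eigenvalues with $\operatorname{Im}\zeta>\tau$, one within $\varepsilon$ of each $-v/2+i\eta_j$.*

Section 2 sets up the tools, Sec. 3 proves these theorems, and Sec. 4 treats the pulsations.

## 2. Analytical methods

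The rescaling $u=\beta^{-1/2}\tilde u(x/\sqrt\beta,t/\beta)$ preserves the number of eigenvalues. We therefore set $\beta=1$, so that the mass is $\nu$ and $V=K*|u|^2$ with $K=\frac12e^{-|x|}$.

### 2.1. The stationary equation

Let $\rho=Q^2$ be a smooth, positive, integrable density that vanishes at infinity. Define

$$
A(x)=\int_0^\infty e^{-r}\rho(x-r)\,dr,\qquad B(x)=\int_0^\infty e^{-r}\rho(x+r)\,dr,
$$

$$
a=A/\rho,\qquad b=B/\rho,\qquad \kappa=\rho'/\rho,\qquad S=-\kappa'.
$$

Then $A'=\rho-A$, $B'=B-\rho$ and $V=(A+B)/2$. Consequently

$$
\Omega:=\tfrac12AB=\tfrac12(V^2-V'^2),\qquad \Omega'=\rho V'. \tag{5}
$$

Since $\rho S=2(Q'^2-QQ'')$, the residual $R=\rho S-4\Omega$ satisfies

$$
R'=-4\rho W',\qquad W=V+\frac{Q''}{2Q}. \tag{6}
$$

We call $\rho$ a *subsolution* if $R\le0$, and a *supersolution* if $R\ge0$.

A positive $H^1$ solution of (2) belongs to every $H^j$ and has $W=\omega$. Hence $R=0$, and

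$$
S=\frac{4\Omega}{\rho}=2\rho ab=\tfrac12\kappa^2+4(V-\omega). \tag{7}
$$

In particular, $\rho$ is strictly log-concave.

### 2.2. Comparison in the mass coordinate

Put $m=\int_{-\infty}^x\rho$, and define the *profile* $I(m)=\rho(x)$ on $[0,\nu]$. It vanishes at both ends and determines $\rho$ up to translation. We have

$$
R/\rho^2=-I''-2ab.
$$

For fixed $m$, let $\hat I(w)=I(m+I(m)w)/I(m)$. Substituting $dx=dm/I$ gives

$$
b=\int_0^{(\nu-m)/I(m)}\exp\Big(-\int_0^r\frac{dw}{\hat I(w)}\Big)\,dr. \tag{8}
$$

The formula for $a$ has upper limit $m/I(m)$, and $\hat I(-w)$ in place of $\hat I(w)$.

**Lemma 3.** *If $I$ and $J$ are the profiles of a subsolution and a supersolution of equal mass, then $I\le J$.*

*Proof.* Suppose that $I-J$ has a positive maximum at $m$. The supersolution $J$ is concave. Using first maximality and then concavity,

$$
\hat I(w)-1\le\frac{J(m+I(m)w)-J(m)}{I(m)}
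\le\frac{J(m+J(m)w)-J(m)}{J(m)}=\hat J(w)-1 .
$$

The integration ranges in (8) are also strictly shorter for $I$. Thus $a_I<a_J$ and $b_I<b_J$ at $m$. It follows that

$$
-I''\le2a_Ib_I<2a_Jb_J\le-J''
$$

at $m$, which is impossible at a maximum of $I-J$. ∎

Applied to two solutions, or to a solution and its reflection, the lemma shows that $Q_N$ is well defined and even. For this solution, log-concavity makes $a$ increasing and $b$ decreasing. For $x>0$ it also gives

$$
\kappa<0,\qquad b\le\frac1{1-\kappa}<1,\qquad A\ge B. \tag{9}
$$

Hence $S=2Ab\to0$ as $x\to\infty$. By (7), $\omega>0$ and $\kappa\to-\sqrt{8\omega}$.

### 2.3. The second variation

The linearised operators at the ground state are

$$
L_-=-\tfrac12\partial_x^2+\omega-V,\qquad L_+h=L_-h-2Q\,K*(Qh).
$$

To a real even $h\in H^1$ with $h\perp Q$, we associate a displacement $\xi$ and a *compression* $\varphi$:

$$
\xi=\frac2\rho\int_0^xQh,\qquad \varphi=\xi',\qquad g:=\frac{2h}Q=\kappa\xi+\varphi. \tag{10}
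$$

Let $\mathcal H$ be the space of even functions with

$$
\|\varphi\|_{\mathcal H}^2=\int(\rho\varphi'^2+12\Omega\varphi^2)<\infty .
$$

Smooth compactly supported functions are dense in $\mathcal H$, by truncation, cut-off and mollification. Define also

$$
(\mathcal G\varphi)(s)=\frac1{A(s)}\int_{-\infty}^se^{t-s}A(t)\varphi(t)\,dt+\frac1{B(s)}\int_s^\infty e^{s-t}B(t)\varphi(t)\,dt. \tag{11}
$$

**Lemma 4.** *The operator $\mathcal G$ is symmetric on $L^2(\Omega\,dx)$, with norm at most $2$. For $h$ as above, $\varphi\in\mathcal H$ and*

$$
8\langle h,L_+h\rangle=\|\varphi\|_{\mathcal H}^2-4\int\Omega\varphi\,\mathcal G\varphi
\ \ge\ \int(\rho\varphi'^2+4\Omega\varphi^2). \tag{12}
$$

*Proof.* The kernel of $\Omega\mathcal G$ is symmetric and equals $\frac12A(s)B(t)e^{s-t}$ for $s<t$. The monotonicity of $a$ and $b$ gives $\mathcal G(1/\rho)\le2/\rho$. Schur's test gives the norm bound.

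Suppose first that $h$ is smooth and compactly supported, so that $\xi$ is too. We have $8\langle h,L_-h\rangle=\int\rho g'^2$, with $g'=\varphi'+\kappa\varphi+\kappa'\xi$. Integration by parts, followed by (5) and (7), gives

$$
\begin{aligned}
\int\rho g'^2&=\int\rho\varphi'^2-3\int\rho\kappa'\varphi^2+\int\big[(\rho\kappa'')'+\rho\kappa'^2\big]\xi^2\\
&=\|\varphi\|_{\mathcal H}^2-4\int\rho V''\xi^2 .
\end{aligned}
$$

Since $2Qh=(\rho\xi)'$, the nonlocal term is

$$
16\langle Qh,K*(Qh)\rangle=4\int\rho^2\xi^2-4\langle\rho\xi,K*(\rho\xi)\rangle .
$$

Using $V''=V-\rho$, we obtain

$$
8\langle h,L_+h\rangle=\|\varphi\|_{\mathcal H}^2-2\iint_{x<y}e^{x-y}\rho(x)\rho(y)\Big(\int_x^y\varphi\Big)^2dx\,dy .
$$

By Fubini's theorem this is (12). It implies $\|\varphi\|_{\mathcal H}\le C\|h\|_{H^1}$, so the general case follows by density. ∎

## 3. The ground state and the emergence of bound states

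The quantity that governs the DST is the area $\Theta(\nu)=\int Q\,dx$. We first enclose it, and then show that it increases with the mass.

### 3.1. Examination of the ground state—explicit enclosures

Define $q>0$ for all $\nu>0$, and $p\ge\frac12$ for $\nu\ge3$, by

$$
\nu=\mu q(q+\mu)^2,\qquad \nu=\tfrac32p(2p+1)^2. \tag{13}
$$

**Proposition 5.** *For $\nu\ge3$,*

$$
2(q+\mu)\le\Theta\le\tfrac3{\sqrt2}(2p+1), \tag{14}
$$

$$
\tfrac3{\sqrt8}\,p(2p+1)\le Q(0)\le\tfrac1{\sqrt\pi}\,q(q+\mu), \tag{15}
$$

$$
\tfrac32p^2(2p+1)\le V(0)\le\tfrac\mu2q^2(q+\mu), \tag{16}
$$

$$
p^2\big(3p+\tfrac12\big)\le\omega\le\tfrac14q^2\big(2\mu(q+\mu)-1\big). \tag{17}
$$

*The lower bound in (14) holds for every $\nu>0$. The bounds involving $p$ are equalities at $\nu=3$.*

*Proof.* We compare $Q^2$ with two densities of mass $\nu$,

$$
\rho_-=\tfrac98p^2(2p+1)^2\operatorname{sech}^4(px),\qquad
\rho_+=\tfrac1\pi q^2(q+\mu)^2e^{-q^2x^2/2}.
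$$

At $\nu=3$, $\rho_-$ is the density of the explicit SHE soliton.

*Step 1: the residuals at the origin.* Let $f$ be a log-concave probability density on $(0,\infty)$, and let $f_0$ be an exponential density that decays more slowly. The set $\{f>f_0\}$ is a bounded interval. Suppose that $\int t(x)(f-f_0)\,dx=0$ for a strictly monotone function $t$. Then

$$
\int\Phi(t(x))(f-f_0)\,dx\ge0\quad\text{for concave }\Phi .
$$

Indeed, subtracting from $\Phi$ its chord across that interval makes the integrand nonnegative.

First take $f=\frac32\operatorname{sech}^4x$, $f_0=2e^{-2x}$ and $t=e^{-2x}$. Both means of $t$ equal $\frac12$. The choice $\Phi=t^{1/(2p)}$ gives

$$
a_-(0)=b_-(0)\ge\frac4{3(2p+1)}.
$$

Next take the half-normal density $f=\mu e^{-x^2/2}$, the exponential density with the same mean $\mu$, and $t=x$. The choice $\Phi=-e^{-t/q}$ gives

$$
a_+(0)=b_+(0)\le\frac1{\mu(q+\mu)}.
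$$

Since $S_-(0)=4p^2$ and $S_+=q^2$, these inequalities say that $R_-(0)\le0\le R_+(0)$.

*Step 2: $\rho_+$ is a supersolution.* For the Gaussian,

$$
\frac{AB}{\rho_+}(x)=\rho_+(0)\int_0^\infty\!\!\int_0^\infty e^{-q^2(x-r+r')^2/2}\,e^{-q^2rr'-r-r'}\,dr\,dr' .
$$

Integrating at fixed $r-r'$ exhibits this as a convolution of two symmetric decreasing functions. It is therefore largest at $x=0$. Hence $R_+/\rho_+=q^2-2AB/\rho_+\ge0$ everywhere.

*Step 3: $\rho_-$ is a subsolution.* Write $\chi=\operatorname{sech}^2(px)$. The function $W$ of (6) equals $V-3p^2\chi+2p^2$, so

$$
W'-W'''=\chi'\Big[2\big(\rho_-(0)-18p^4\big)\chi+3p^2(4p^2-1)\Big].
$$

As $\rho_-(0)\le18p^4$, the bracket is nondecreasing on $x>0$. The right-hand side therefore never passes from negative to positive values there.

The same is true of $W'$, which vanishes at $0$ and at infinity. Otherwise $W'$ would have a negative minimum followed by a positive maximum, and $W'-W'''$ would be negative at the first and positive at the second.

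By (6), $R_-'$ never passes from positive to negative values on $x>0$. Since $R_-(0)\le0$ and $R_-(\infty)=0$, we conclude that $R_-\le0$.

*Step 4: comparison.* Lemma 3 gives $I_-\le I\le I_+$. The quantities

$$
\Theta=\int_0^\nu I^{-1/2}dm,\qquad Q(0)^2=I(\nu/2),\qquad
V(0)=\int_{\nu/2}^\nu\exp\Big(-\int_{\nu/2}^m\frac{dm'}{I}\Big)dm
$$

are monotone in $I$. Together with Step 1, this proves (14)–(16).

Finally, (7) gives $\omega=V(0)-V(0)^2/(2\rho(0))$. This expression increases with $\rho(0)$, and with $V(0)$ as long as $V(0)\le\rho(0)$. That inequality holds for the solution by (9). It also holds for the two upper bounds, because $\nu\ge3$ implies $q>1$. This proves (17). ∎

### 3.2. Examination of the ground state—growth of the area

Adding mass makes the ground state both taller and narrower. In the NLSE the two effects on the area cancel exactly. To compare them in the SHE, we show that the compression caused by added mass is greatest at infinity, where it can be evaluated.

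**Lemma 6.** *The function $S$ is nonincreasing on $(0,\infty)$.*

*Proof.* By (7), $T=S'=4V'-\kappa S$, which vanishes at $0$ and at infinity. Differentiating twice and using $V''=V-\rho$ gives

$$
T''+\kappa T'=(1+3S)T+\kappa(S-4\rho).
$$

At a positive maximum of $T$ on $(0,\infty)$ we must therefore have $S>4\rho$. This means $ab>2$, so $a>2$ by (9). But $S=2AB/\rho$ and (9) then give

$$
\frac TS=\frac1a-\frac1b-\kappa\le\frac1a-1<0,
$$

a contradiction. ∎

Let $\mathcal C\subset L^2(\Omega\,dx)$ be the closed cone of even nonnegative functions that are nondecreasing in $|x|$.

**Lemma 7.** *If $\varphi\in\mathcal C$ is continuous, then $\mathcal G\varphi\in\mathcal C$.*

*Proof.* Only monotonicity needs proof. Fix $s>0$. Differentiating (11) gives

$$
(\mathcal G\varphi)'(s)=\int_s^\infty w_+\varphi\,dt-\int_{-\infty}^sw_-\varphi\,dt,
$$

$$
w_+(t)=\frac{\rho(s)}{B(s)^2}e^{s-t}B(t),\qquad w_-(t)=\frac{\rho(s)}{A(s)^2}e^{t-s}A(t).
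$$

Since $A(-t)=B(t)$ and $A(s)\ge B(s)$, we have $w_-(-t)\le w_+(t)$ for $t\ge s$. The function $\varphi-\varphi(s)$ is nonpositive on $[-s,s]$ and nonnegative elsewhere, so its contribution is nonnegative. It remains to prove that $\int w_+\ge\int w_-$.

With $a=a(s)$ and $b=b(s)$, define for $r\ge0$

$$
F_-(r)=e^{-ar}\frac{\rho(s-ar)}{\rho(s)},\qquad F_+(r)=e^{-br}\frac{\rho(s+br)}{\rho(s)}.
$$

Then $F_\pm(0)=1$, $\int F_\pm=1$ and $\int w_\pm=\int rF_\pm\,dr$. The functions $G_\pm=-\log F_\pm$ are convex, and $G_+'>0$.

If $F_-\not\equiv F_+$, let $r_0=\inf\{r:G_-(r)>G_+(r)\}$. At $r_0$ the two functions agree and $G_-'\ge G_+'>0$. Beyond $r_0$ we may regard each slope as a function of the level $G$. Then

$$
\frac{d\log G_-'}{dG}=\frac{S(x)}{(1+\kappa(x))^2},\qquad
\frac{d\log G_+'}{dG}=\frac{S(y)}{(1-\kappa(y))^2},
$$

where $x\le s\le y$ are the points at that level. They satisfy $e^{x-s}\rho(x)=e^{s-y}\rho(y)$.

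This relation forces $|x|\le y$, because $x<-y$ would make both factors on the left smaller than those on the right. Hence $0<1+\kappa(x)\le1-\kappa(y)$, and $S(x)\ge S(y)$ by Lemma 6.

Thus $G_-'\ge G_+'$ at every later common level, so $G_-\ge G_+$ on $[r_0,\infty)$. As $G_-\le G_+$ on $[0,r_0]$,

$$
\int w_+-\int w_-=\int(r-r_0)(F_+-F_-)\,dr\ge0 .\qquad∎
$$

**Proposition 8.** *The area $\Theta(\nu)$ is continuous and strictly increasing on $(0,\infty)$, and $\Theta(\nu)/\nu^{1/3}$ is nonincreasing.*

*Proof. Step 1: the equation for the compression.* Linearising (2) together with the mass constraint gives the map

$$
(h,c)\mapsto(L_+h+cQ,\ 2\langle Q,h\rangle)
$$

from $H^2_{\rm even}\times\mathbb R$ to $L^2_{\rm even}\times\mathbb R$. It is Fredholm of index zero because $\omega>0$, and it is injective by (12). The family of ground states is continuous (Appendix A), so it is $C^1$ by the implicit function theorem.

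Put $h=\nu\partial_\nu Q-Q/2$. Then $h\perp Q$. Since $L_+Q=-2VQ$,

$$
L_+h=(V-\nu\omega_\nu)Q. \tag{18}
$$

Let $\varphi$ be the compression of $h$. Test (18) against $\tilde h=(\rho\tilde\xi)'/(2Q)$, where $\tilde\xi$ is odd and $\tilde\varphi=\tilde\xi'\in C_c^\infty$. By (5), $\int VQ\tilde h=\frac12\int\Omega\tilde\varphi$. Polarising (12) gives

$$
\int(\rho\varphi'\tilde\varphi'+12\Omega\varphi\tilde\varphi)=4\int\Omega(1+\mathcal G\varphi)\tilde\varphi. \tag{19}
$$

By density this holds for all $\tilde\varphi\in\mathcal H$.

*Step 2: $\varphi\in\mathcal C$ and $\varphi\ge\frac13$.* For even $f\in L^2(\Omega\,dx)$, let $\mathcal Rf\in\mathcal H$ be the minimiser of

$$
\int\big[\rho\psi'^2+12\Omega(\psi-f)^2\big].
$$

The operator $\mathcal R$ is linear, has norm at most one on $L^2(\Omega\,dx)$, and satisfies $\mathcal R1=1$. Equation (19) reads

$$
\varphi=\tfrac13+\tfrac13\mathcal R\mathcal G\varphi. \tag{20}
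$$

The operator $\mathcal R$ preserves $\mathcal C$. To see this, take $f\in\mathcal C$ and $\psi=\mathcal Rf$. Truncation shows that $\psi\ge0$. The flux $\rho\psi'=12\int_0^x\Omega(\psi-f)$ vanishes at $0$, and also at infinity, as testing with a constant shows.

Suppose that $\psi'<0$ on some maximal interval in $(0,\infty)$. There $\psi-f$ decreases, so the derivative of the flux can change sign only from positive to negative. The flux vanishes at both ends of the interval, so it is nonnegative inside, a contradiction.

By Lemma 4, the right-hand side of (20) is a contraction with constant $\frac23$. Iterating from zero and using Lemma 7 gives $\varphi\in\mathcal C$ and $\varphi\ge\frac13$.

*Step 3: $\varphi(\infty)<1$.* In terms of $g=2h/Q$, equation (18) is

$$
\frac{(\rho g')'}{4\rho}=\nu\omega_\nu-V-2K*(Qh).
$$

As $x\to\infty$, the right-hand side tends to $\nu\omega_\nu$, while $\rho g'$ and $\rho\xi$ tend to zero. L'Hôpital's rule gives first $g'\to-4\nu\omega_\nu/\sqrt{8\omega}$, and then $\xi/x\to\nu\omega_\nu/(2\omega)$. Since $\varphi=\xi'$ is monotone,

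$$
\varphi(\infty)=\frac{\nu\omega_\nu}{2\omega}.
$$

Pairing (18) with $Q$ gives $\nu^2\omega_\nu=\int V\rho+\int\Omega\varphi$. Integrating $R=0$ gives $\int Q'^2=\int\Omega$, so (2) yields $2\nu\omega=2\int V\rho-\int\Omega$. Therefore

$$
\varphi(\infty)=\frac{\int V\rho+\int\Omega\varphi}{2\int V\rho-\int\Omega}. \tag{21}
$$

Taking $\tilde\varphi=\varphi$ in (19) and using (12) gives $\int\Omega\varphi^2\le\int\Omega\varphi$. By Cauchy–Schwarz, $\int\Omega\varphi\le\int\Omega$. Moreover, by (5),

$$
2\int\Omega=\int(V^2-V'^2)<\int(V^2+V'^2)=\int V\rho .
$$

Hence (21) is less than one, and $\frac13\le\varphi<1$ everywhere.

*Step 4: the area.* For a fixed mass fraction $\sigma\in(0,1)$, put $Y_\nu(\sigma)=I(\nu\sigma)/\nu$. By (10), the point $x$ at that fraction satisfies $\nu\partial_\nu x=-\xi$. Thus

$$
\nu\partial_\nu\log Y_\nu(\sigma)=g-\kappa\xi=\varphi .
$$

It follows that $Y_\nu/\nu$ is strictly decreasing in $\nu$, and that $Y_\nu/\nu^{1/3}$ is nondecreasing. Since $\Theta=\int_0^1(Y_\nu/\nu)^{-1/2}d\sigma$, both monotonicity statements follow. Together they imply continuity. ∎

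### 3.3. Phase diagram of the attractor

We use the following theorem of Klaus and Shaw [4]. Let $Q\in L^1(\mathbb R)$ be smooth, bounded and nonnegative, nondecreasing for $x<0$ and nonincreasing for $x>0$. Then its DST eigenvalues are simple and purely imaginary. Their number equals the number of integers $j\ge1$ with $(j-\frac12)\pi<\int Q$.

*Proof of Theorem 1.* The ground state is even and log-concave, so the Klaus–Shaw theorem applies. By (14), $\Theta>2\mu>\pi/2$ for every $\nu$, and $\Theta\to\infty$ as $\nu\to\infty$. Also $\Theta(3)=3\sqrt2<3\pi/2$.

By Proposition 8, for each $n\ge2$ there is exactly one $\nu_n$ with $\Theta(\nu_n)=\alpha_n$, and $\nu_n>3$. This proves the count.

At $\nu=\nu_n$, (14) gives $2p+1\ge\sqrt2\,\alpha_n/3$ and $q+\mu\le\alpha_n/2$. Substitution in (13) proves (3). The last assertion follows from (3) and the monotonicity of $\nu/\Theta^3$. ∎

*Proof of Theorem 2.* We first show that the count is stable under perturbations that are small in $L^\infty$. Write $\mathcal Z_Q=\mathcal Z_0+\mathcal Q$ and $r_\zeta=(\mathcal Z_0-\zeta)^{-1}$. Since $\mathcal Q$ is off-diagonal,

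$$
\|r_\zeta\mathcal Qr_\zeta\|\le C\int|\hat Q(l)|\,\sup_{k\in\mathbb R}\frac1{|k+l-\zeta|\,|k+\zeta|}\,dl .
$$

By dominated convergence this tends to zero as $|\zeta|\to\infty$ with $\operatorname{Im}\zeta\ge\tau$. A Neumann series then bounds the resolvent of $\mathcal Z_Q$ for such large $\zeta$.

The nonreal spectrum of $\mathcal Z_Q$ is discrete, because $\mathcal Q$ is relatively compact. The resolvent is therefore bounded on $\{\operatorname{Im}\zeta\ge\tau\}$ outside the $\varepsilon$-discs about the $i\eta_j$.

Now $\|\mathcal Z_u-\mathcal Z_Q\|=\|u-Q\|_\infty$. If this is small, no spectrum appears in that region, and the Riesz projection of each disc keeps rank one. Translations and constant phases preserve the spectrum, and a factor $e^{ivx}$ shifts it by $-v/2$.

Part (a) now follows from orbital stability (Appendix A), and part (b) from concentration of the measure (Appendix B). ∎

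## 4. Oscillations of the bound state

An even *internal mode* is a nonzero pair of real even functions $f_1,f_2\in H^2$ satisfying

$$
L_+f_1=\lambda f_2,\qquad L_-f_2=\lambda f_1,\qquad 0<\lambda<\omega .
$$

To first order in $\epsilon$, it gives the solution

$$
u=e^{i\omega t}\big[Q+\epsilon(f_1\cos\lambda t-if_2\sin\lambda t)\big].
$$

This is a localised pulsation, with sidebands at distance $\lambda$ from the main frequency.

**Theorem 9.** *For $\nu\ge3$, the number of independent even internal modes is at least the number of positive zeros of the Bessel function $J_1$ below*

$$
w_0=\sqrt{12p^2(2p+1)} .
$$

*In particular, there is at least one for $\nu\ge6.3$, and there are at least $(2/\pi+o(1))\sqrt\nu$ as $\nu\to\infty$.*

*Proof.* Let $d$ be the number of these zeros. The triangle inequality in $V=K*\rho$, together with (16), gives

$$
V(x)\ge V(0)e^{-|x|}\ge\tfrac18w_0^2e^{-|x|}.
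$$

For even $f$, the substitution $w=w_0e^{-|x|/2}$ yields

$$
\langle f,(L_--\omega)f\rangle\le\tfrac12\int_0^{w_0}(f_w^2-f^2)\,w\,dw .
$$

Up to a factor, this is the radial Neumann form of $-\Delta-1$ on a disc of radius $w_0$. It has $d+1$ negative directions. These may be chosen to vanish near $w=0$, since a point in the plane has zero capacity. Thus $L_-$ has at least $d+1$ even eigenvalues below $\omega$. The lowest is $0$, with eigenfunction $Q$.

On even functions orthogonal to $Q$, consider

$$
\mathcal T=L_-^{1/2}L_+L_-^{1/2}=L_-^2-2L_-^{1/2}Q(1-\partial_x^2)^{-1}QL_-^{1/2}.
$$

The subtracted operator is bounded, nonnegative, and compact relative to $L_-^2$. Hence $\mathcal T\le L_-^2$, and $\mathcal T$ has essential spectrum $[\omega^2,\infty)$.

By the min–max principle, $\mathcal T$ has at least $d$ eigenvalues $\lambda^2<\omega^2$. They are positive by (12). Each eigenfunction $f$ gives a mode $f_1=L_-^{1/2}f$, $f_2=L_+f_1/\lambda$.

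The last statements follow because the first zero of $J_1$ is $3.831\ldots$, the spacing of its zeros tends to $\pi$, and $w_0\sim2\sqrt\nu$. ∎

### 4.1. Discussion—comparison with the reported simulation

The main run of [1] has $\beta=10^{-2}$ and $N=400$. A fraction $0.618$ of the mass is reported to lie in the coherent structure, which gives $\nu=24.72$. Equation (13) then gives $p\simeq1.2883$ and $q\simeq2.6326$.

Restoring units, we obtain the following comparison. No parameter is fitted.

| Quantity | Proved for the ground state of this mass | Reported in [1] |
|---|---|---|
| DST eigenvalues | exactly 2 | 2 |
| Peak amplitude | between 48.8 and 51.0 | 48.9 (time average) |
| Rotation frequency $\omega$ | between 724 and 776 | 730 |
| Pulsations with frequency below $\omega$ | at least 2 modes | peaks at 415.8 and 645.7 |

For the last row, $w_0\simeq8.44$ exceeds the second zero $7.015\ldots$ of $J_1$.

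None of the three model profiles considered in [1] reproduced the measured frequency. The table is evidence, though not a proof, that the simulated object is a ground state with excited internal modes.

The whole mass of that run corresponds to $\nu=40$. By (4), its equilibrium in the limit of Theorem 2(b) has exactly three eigenvalues.

## 5. Related results in previous literature

The stationary SHE coincides with the system for quadratic solitons [5], and its continuous family of solutions is well known. Lopes [6] proved uniqueness of the symmetric positive solution at fixed frequency. Lv and Zhang [7] treat the three-dimensional problem at fixed mass. They also quote a theorem of Chen and Wang giving uniqueness and nondegeneracy at fixed frequency in dimensions one to five. Uniqueness and nondegeneracy are only auxiliary here.

Satsuma and Yajima [8] showed that one hump can carry many DST eigenvalues, and Klaus and Shaw [4] reduced the count to the area. The new steps here are the enclosures and the monotonicity of the area along the nonlocal family, Propositions 5 and 8. We know of no earlier determination of the DST count for this family.

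Several of our tools have precedents. The profile $I$ is the isoperimetric function of a log-concave law [9]. The crossing arguments follow Karlin and Novikoff, and van Zwet [10]. Gaussian approximations of strongly nonlocal solitons go back to Snyder and Mitchell [11]. The explanation of long-lived soliton oscillations by internal modes is due to Pelinovsky, Kivshar and Afanasjev [12].

Concentration of equilibrium measures on energy minimisers was developed for local nonlinearities in [13–15]; see [16] for a recent result on partial condensation. Appendix B adapts that mechanism to the SHE, and Appendix A is the standard argument of [17].

## 6. Conclusion and perspectives

The family of $n$-soliton bound states suggested in [1] exists for every $n$. Its members are stable, they are the statistical equilibria of the SHE, and each is a single ground state. The parameter $N\sqrt\beta$ selects the member. Each transition occurs exactly once, within the window (3).

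The measure in Theorem 2(b) is invariant. By Birkhoff's theorem and Markov's inequality, all but an exponentially small fraction of initial data in $\Sigma$ spend all but an exponentially small fraction of their time in the state described there. This needs no ergodic hypothesis.

We have not proved that a prescribed initial condition, such as the flat-top spectrum of [1], relaxes to equilibrium. Theorem 9 concerns the linearised dynamics, and it does not establish the phase opposition of the eigenvalues seen in [1]. Both questions remain open.

## Appendix A. Compactness and orbital stability

Let $E_0(N)$ be the infimum of $H$ at mass $N$. The estimate

$$
|H_4|\le\tfrac12\|u\|_4^4\le\tfrac12N^{3/2}\|u_x\|_2
$$

shows that $E_0$ is finite. Spreading out a fixed function shows that $E_0<0$. Multiplying $u$ by $\sqrt t$ gives $E_0(tN)\le t^2E_0(N)$ for $t\ge1$.

Suppose that $N(u_j)\to N$ and $H(u_j)\to E_0(N)$. The sequence is bounded in $H^1$ and does not vanish in $L^4$. After translations, a subsequence therefore has a weak limit $u$ of mass $tN$, with $0<t\le1$. The splitting $H(u_j)=H(u)+H(u_j-u)+o(1)$ gives

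$$
E_0(N)\ge\big[t^2+(1-t)^2\big]E_0(N).
$$

Hence $t=1$, and the convergence is strong in $H^1$.

The function $|u|$ is also a minimiser. It solves (2), so it is positive. Equality of the kinetic energies then forces $u$ to have constant phase. By Lemma 3, $u=e^{i\theta}Q_N(\cdot-s)$.

This compactness gives continuity of $N\mapsto Q_N$ in $H^1$, and then in $H^2$ by (2). Equation (1) is globally well posed in $H^1$, because its nonlinearity is locally Lipschitz there and $N$ and $H$ control the norm. Conservation of $N$ and $H$, with the same compactness, gives orbital stability.

## Appendix B. Concentration of the equilibrium measure

Put $E_*=E_0(N)+Nv^2/2$ and $D=E-E_*>0$.

*Near-minimisers in a long box.* Consider periodic fields with $L\to\infty$, mass tending to $N$, momentum tending to $Nv$, and $\limsup H\le E_*$. They are bounded in $H^1$, so some arc of length $\sqrt L$ carries a vanishing part of their norm.

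Cut the fields off on this arc and unroll them onto $\mathbb R$. This changes $N$, $P$ and $H$ by $o(1)$. After multiplication by $e^{-ivx}$ we have a minimising sequence, to which Appendix A applies.

Thus, given $\varepsilon>0$, the following holds for small $\delta$ and large $L$. A field whose mass and momentum are within $2\delta$ of $(N,Nv)$, and which has $H\le E_*+2\delta$, has a window within $\varepsilon/2$ of a moving ground state in $L^2\cap L^\infty$.

*Volumes.* Fix such $\delta$ and $L$. Take $L$ large enough that a cut-off moving ground state has invariants within $\delta/4$ of $(N,Nv,E_*)$.

Split $u=u_<+u_>$ at a fixed Fourier index $M_0$. All fields below are bounded in $H^1$, independently of $M_0$ and $M$. We can therefore choose $M_0$ so that:

- removing $u_>$ changes $N$, $P$ and $H_4$ by less than $\delta/4$;
- $\|u_>\|_{L^2\cap L^\infty}<\varepsilon/2$;
- the open set $U$ of fields $u_<$ with invariants within $\delta/2$ of $(N,Nv,E_*)$ is nonempty.

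The set $\{H_2(u_>)<r\}$ is an ellipsoid of volume $c_Mr^d$, where $d=2(M-M_0)$. The shell $\Sigma$ contains every field with $u_<\in U$ and $D<H_2(u_>)<D+\delta/4$. For large $M$ its volume is therefore at least $|U|c_MD^d$.

If $u\in\Sigma$ and $H(u_<)>E_*+2\delta$, then $H_2(u_>)<D-3\delta/4$. Such fields occupy a volume of at most $Cc_M(D-3\delta/4)_+^d$, with $C$ independent of $M$. Their probability is exponentially small in $M$.

For every other $u\in\Sigma$, the part $u_<$ is a near-minimiser in the sense above. Hence $u$ has a window within $\varepsilon$ of a moving ground state. ∎
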